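# The global quantum duality principle: counterexamples, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini's global quantum duality principle asserts that Drinfeld's two functors give inverse equivalences between quantized function algebras and quantized enveloping algebras over an integral domain. We show that the published statement is false, already over $\mathbb Q[h]$. We determine the subcategory on which the equivalence holds and give a short proof of the corrected theorem, without completions or topological duals. The main tool is an embedding of $H'/hH'$ in a shuffle algebra.

## 1. Introduction

### Setting

Let $R$ be an integral domain with fraction field $L$, and let $0\ne h\in R$ be such that $k=R/hR$ is a field. Write $M_0=M/hM$. As in [Ga2], Hopf algebras over $R$ are torsion-free and tensor products are algebraic.

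For such a Hopf algebra $H$, put $J=\ker\varepsilon$ and $I=J+hH$. Put $\delta_0=\varepsilon$ and $\delta_n=(\mathrm{id}-\varepsilon)^{\otimes n}\Delta^n$, where $\Delta^n:H\to H^{\otimes n}$ is the iterated coproduct. Drinfeld's constructions are
$$H^\vee=R+\sum_{n\ge1}h^{-n}J^n\subset H[1/h],\qquad H'=\{x\in H:\ \delta_n(x)\in h^nH^{\otimes n}\text{ for all }n\}.$$

- $H$ is a **QrUEA** if $H_0$ is generated by primitive elements. Then $H_0$ is connected and cocommutative.
- $H$ is a **QFA** if $H_0$ is commutative without nontrivial idempotents and $\bigcap I^n=\bigcap h^nH$. When $\operatorname{char}k=p>0$, one also requires $\eta^p=0$ on the augmentation ideal of $H_0$.

In characteristic $0$, both kinds have Lie bialgebras. For a QrUEA $U$, the Lie algebra $\mathfrak p(U)$ of primitives of $U_0$ has the cobracket induced by $h^{-1}(\Delta-\Delta^{op})$. For a QFA $F$, the cotangent space $\mathfrak c(F)=J/(hJ+J^2)$ of the Poisson group $\operatorname{Spec}F_0$ has the bracket induced by $h^{-1}[\,,]$ and the cobracket induced by $\Delta-\Delta^{op}$.

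Given a nondegenerate Hopf pairing $F\times U\to R$ and $A\subset F\otimes L$, put $A^\bullet=\{u\in U\otimes L:\langle A,u\rangle\subset R\}$, and symmetrically. We call $F$ and $U$ *dual* if $F^\bullet=U$ and $U^\bullet=F$.

### Previous results

The $h$-adically complete duality principle was stated by Drinfeld [Dr, §7] and proved by Gavarini [Ga1], with ingredients from [EK] and [KT]. For Yangians, $H'$ is described over $\mathbb C[h]$ by Tsymbaliuk and Weekes [FT, Appendix A]; see also [We, §5]. The global principle [Ga2, Theorem 2.2] asserts the following, with $\operatorname{char}k=0$ in (B)–(E).

- **(A)** $H\mapsto H^\vee$ and $H\mapsto H'$ are functors to QrUEAs and to QFAs, and they preserve flatness. Moreover $(H')^\vee\subset H\subset(H^\vee)'$, so $H^\vee=((H^\vee)')^\vee$ and $H'=((H')^\vee)'$.
- **(B)** $H=(H^\vee)'$ iff $H$ is a QFA, and $H=(H')^\vee$ iff $H$ is a QrUEA.
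- **(C)** $\mathfrak p(F^\vee)\cong\mathfrak c(F)$ and $\mathfrak c(U')\cong\mathfrak p(U)$ as Lie bialgebras.
- **(D)** If a QFA $F$ and a QrUEA $U$ are dual, then so are $F^\vee$ and $U'$.
- **(E)** A Hopf algebra over $L$ has a QFA form iff it has a QrUEA form.

The only proof I know of is Gavarini's.

### What is new

**The statement cannot be proved at its published strength, because each of (A)–(D) contains a false assertion** (§2). I know of no earlier record of this. Below, every assertion is either proved as stated, or refuted and then proved under an added hypothesis. In (B), the added hypothesis is necessary and sufficient.

Call $H$ **admissible** if $H'[1/h]=H[1/h]$. Call a QrUEA $U$ **tame** if it is admissible and the map
$$\lambda:\mathfrak c(U')\to\mathfrak p(U),\qquad x\mapsto h^{-1}x \bmod hU,$$
is injective.

**Theorem.** (a) In any characteristic:

1. $H\mapsto H^\vee$ is a functor to QrUEAs and preserves flatness. $H'$ is a subalgebra, functorial in $H$. We have $(H')^\vee\subset H\subset(H^\vee)'$ and $H^\vee=((H^\vee)')^\vee$.
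2. If $H'$ is a Hopf subalgebra, then it is a QFA and $H'=((H')^\vee)'$.
3. Suppose that $H$ is admissible, or that $R$ is Dedekind and $H$ is projective. Then $H'$ is a Hopf subalgebra, and it is flat if $H$ is.
4. If $R$ is a Prüfer domain, then (A) holds for all $H$ once $H'$ is replaced by the largest subcoalgebra $H^\flat$ of $H$ contained in $H'$.

Now let $\operatorname{char}k=0$.

(b) $H=(H^\vee)'$ iff $H$ is a QFA, and $H=(H')^\vee$ iff $H$ is a tame QrUEA. The two functors are inverse equivalences between QFAs and tame QrUEAs.

(c) Statement (C) holds for every QFA $F$ and every tame QrUEA $U$.

(d) If a QFA $F$ and a QrUEA $U$ are dual, then $U'=(F^\vee)^\bullet$. Suppose also that $U$ is tame and $\bigcap h^nR=0$. Then $F^\vee=(U')^\bullet$ iff no nonzero element of $\mathfrak c(F)$ is orthogonal to $\mathfrak p(U)$.

(e) Statement (E) holds.

The proof occupies §§3–6. The argument in [Ga2] uses $h$-adic and $I$-adic completions, topological duals, and an infinite-dimensional version of the formal principle. None of these is needed here. We prove each main equality $M=N$ by checking that $M_0\to N_0$ is injective.

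Section 7 gives criteria for tameness that cover the standard examples. It also proves directly the completed form of $(U')^\vee=U$, which holds for every QrUEA.

## 2. Counterexamples

In Examples 1–3, $R=\mathbb Q[h]$.

**Example 1: (B) and (C) fail.** Let
$$U=R[b,c]/(b^2-2c-hc^2).$$
This is a free $R$-module. Put $s=\sqrt h$. After extending scalars to $\mathbb Q[s^{\pm1}]$, it becomes the Laurent polynomial ring in $z$, where $z^{\pm1}=1+hc\pm sb$. Declaring $z$ grouplike gives $\varepsilon(b)=\varepsilon(c)=0$, $S(b)=-b$, $S(c)=c$ and
$$\Delta b=b\otimes1+1\otimes b+h(b\otimes c+c\otimes b),$$
$$\Delta c=c\otimes1+1\otimes c+b\otimes b+h\,c\otimes c.$$
So $U$ is a Hopf algebra over $R$. It is a QrUEA, since $U_0=\mathbb Q[b]$ with $b$ primitive.

We claim that $U'=R$. The functional $D(z^m)=ms$ is an $\varepsilon$-derivation with $D(b)=1$ and $D(c)=0$, so $D(U)\subset R$. Let $x=\sum a_mz^m\in U'$, with $a_m\in\mathbb Q[s^{\pm1}]$. For $n\ge1$ we have $\delta_n(z^m)=(z^m-1)^{\otimes n}$, so
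$$D^{\otimes n}\delta_n(x)=s^n\sum_m a_mm^n\in s^{2n}R.$$
Let $a_{m,j}$ be the coefficient of $s^j$ in $a_m$. For fixed $j$, we get $\sum_m a_{m,j}m^n=0$ for all large $n$. By Vandermonde's determinant, $a_m=0$ for $m\neq0$. Hence $x=\varepsilon(x)\in R$.

Thus $(U')^\vee=R\ne U$. Also $\mathfrak c(U')=0$, whereas $\dim\mathfrak p(U)=1$.

The faulty step in [Ga2] is the last paragraph of the proof of Proposition 4.5, which would give $hb\in U'$. In fact $b$ must first be corrected by an infinite series (Proposition 7).

**Example 2: (D) fails.** Let $F=R[t,z^{\pm1}]$ and $U=R[y]$, with $t,y$ primitive and $z$ grouplike. Put
$$\langle f,y^n\rangle=(d/dt)^nf(t,e^t)\big|_{t=0}.$$
This Hopf pairing is extended from one over $\mathbb Q$, which is nondegenerate because $t$ and $e^t$ are algebraically independent. Hence $F$ and $U$ are dual.

If $u=\sum r_ny^n\in U'$, the coefficient of $y^{\otimes n}$ in $\delta_n(u)$ is $n!\,r_n$, so $r_n\in h^nR$. Therefore
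$$w=h^{-2}(z-1-t)\in(U')^\bullet .$$
On the other hand, $F^\vee=R[x,v,z^{-1}]$ with $x=t/h$ and $v=(z-1)/h$. The element $hw=v-x$ is nonzero in $(F^\vee)_0=\mathbb Q[x,v]$, so $w\notin F^\vee$.

**Example 3: $H'$ need not be a subcoalgebra.** Let $H$ consist of the functions $f:\mathbb Z/4\to R[1/h]$ with $f(0),f(2)\in R$. Then $H^{\otimes n}$ consists of the functions $(\mathbb Z/4)^n\to R[1/h]$ that are $R$-valued on $\{0,2\}^n$. The group law makes $H$ a Hopf algebra.

On $\{0,2\}^n$, the function $\delta_nf$ vanishes except at $(2,\dots,2)$, where it equals $(-2)^{n-1}(f(2)-f(0))$. So $H'=\{f:f(0)=f(2)\}$. The indicator function $f$ of $1$ lies in $H'$. But $\Delta f(0,1)\ne\Delta f(2,1)$, so $\Delta f\notin H'\otimes H'$.

**Example 4: $H'$ need not be flat.** Let $R=\mathbb Q[h]+\mathfrak q$, where $\mathfrak q$ is the ideal $(X,Y)$ of $\mathbb Q[h^{\pm1},X,Y]$. Then $R/hR=\mathbb Q$ and $\bigcap h^nR=\mathfrak q$. Let $H$ be the Hopf algebra of functions $\mathbb Z/2\to R$, which is free over $R$.

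The computation in Example 3 gives $H'=\{f:f(1)-f(0)\in\mathfrak q\}\cong R\oplus\mathfrak q$. This is not flat, since $(X,Y)$ is not flat over $R[1/h]=\mathbb Q[h^{\pm1},X,Y]$.

## 3. Preliminaries

**Lemma 1.** Let $M,N$ be $R$-modules without $h$-torsion.

1. $M\otimes N$ has no $h$-torsion.
2. If $M[1/h]$ is flat, then so is $M$.
3. If $M\subset N\subset M[1/h]$ and $M_0\to N_0$ is injective, then $M=N$.

*Proof.* (1) We have $\operatorname{Tor}_1(M,k)=0$, and $N_0$ is a direct sum of copies of $k$. So $0\to N\xrightarrow{h}N\to N_0\to0$ stays exact after tensoring with $M$.

(2) Let $P$ be any module. Since $k$ has projective dimension one, $\operatorname{Tor}_2(M_0,P)=0$. So $\operatorname{Tor}_1(M,P)$ has no $h$-torsion. It vanishes after inverting $h$, so it is zero.

(3) If $x\in N$ and $hx\in M$, then $hx\in hM$, so $x\in M$. Iterate. ∎

Part (3) is familiar from the theory of models of group schemes [WW]. There, $H^\vee$ is the Néron blow-up of the identity of the special fibre.

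**Identities.** Coassociativity gives
$$(\delta_r\otimes\delta_s)\Delta=\delta_{r+s}\qquad(r,s\ge0).\tag{1}$$
For $A\subset[n]=\{1,\dots,n\}$ and a tensor $T$ of degree $|A|$, let $T_A$ denote $T$ placed in the slots $A$, with $1$ elsewhere. Expanding $\mathrm{id}=(\mathrm{id}-\varepsilon)+\varepsilon$ in each slot gives $\Delta^nx=\sum_A\delta_{|A|}(x)_A$. Multiply two such expansions and project onto $J^{\otimes n}$. This gives the formula of [KT, Lemma 3.2]:
$$\delta_n(xy)=\sum_{A\cup B=[n]}\delta_{|A|}(x)_A\,\delta_{|B|}(y)_B.\tag{2}$$

**Enveloping algebras.** We use the following textbook facts about an enveloping algebra $\mathcal U(\mathfrak g)$ in characteristic $0$ [Mo, Chapter 5].

- (U1) The kernel of $\delta_{n+1}$ is spanned by the PBW monomials of degree $\le n$. For $\xi_i\in\mathfrak g$, we have $\delta_n(\xi_1\cdots\xi_n)=\sum_{\pi\in S_n}\xi_{\pi1}\otimes\dots\otimes\xi_{\pi n}$.
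- (U2) Every nonzero coideal contains a nonzero element of $\mathfrak g$. In particular, a Hopf algebra generated by a Lie algebra $\mathfrak g$ of primitive elements is $\mathcal U(\mathfrak g)$.

**Lemma 2.** Let $B$ be a commutative Hopf algebra without nontrivial idempotents over a field of characteristic $0$. Let $\mathfrak m$ be its augmentation ideal, and let $\tau_n:B\to(\mathfrak m/\mathfrak m^2)^{\otimes n}$ be induced by $\delta_n$.

1. The maps $\tau_n$, $n\ge0$, are jointly injective.
2. Multiplication $\operatorname{Sym}^n_B(\mathfrak m)\to\mathfrak m^n$ is injective for $n\geq1$.

These facts are classical. The first says that a function is determined by its Taylor series, and the second says that $\mathfrak m$ is of linear type.

*Proof.* $B$ is a directed union of coordinate rings of connected algebraic groups, which are Noetherian domains. The inclusions correspond to surjective homomorphisms. In characteristic $0$ these are surjective on Lie algebras [Mi], so the inclusions are injective on cotangent spaces. We may therefore assume that $B$ is a Noetherian domain.

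By (2), $\tau_n$ kills $\mathfrak m^{n+1}$ and sends $a_1\cdots a_n$, for $a_i\in\mathfrak m$, to $\sum_\pi \bar a_{\pi1}\otimes\dots\otimes\bar a_{\pi n}$. Symmetrization is injective in characteristic $0$. Hence $\operatorname{Sym}^n(\mathfrak m/\mathfrak m^2)\cong\mathfrak m^n/\mathfrak m^{n+1}$, and $\tau_n$ is injective on this space. Part (1) follows from Krull's theorem $\bigcap\mathfrak m^n=0$.

Put $P=\operatorname{Sym}^n_B(\mathfrak m)$. The element $a_1\cdots a_j\,(b_1\odot\dots\odot b_n)$ of $P$ is symmetric in all its $n+j$ arguments from $\mathfrak m$. So $\mathfrak m^jP/\mathfrak m^{j+1}P$ is a quotient of $\operatorname{Sym}^{n+j}(\mathfrak m/\mathfrak m^2)$, and therefore maps isomorphically onto $\mathfrak m^{n+j}/\mathfrak m^{n+j+1}$.

Thus the kernel in (2) lies in $\bigcap_j\mathfrak m^jP$, and its localization at $\mathfrak m$ vanishes by Krull's theorem. It also vanishes at the other maximal ideals, where $\mathfrak m$ becomes the unit ideal. ∎

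## 4. The symbol map and part (a)

For a vector space $V$, the completed shuffle algebra is $\operatorname{Sh}(V)=\prod_{n\ge0}V^{\otimes n}$, with product
$$(ab)_n=\sum_{A\sqcup B=[n]}(a_{|A|})_A\,(b_{|B|})_B .$$
It is commutative. If $a_0=0$, then $a^n$ vanishes in degrees below $n$, so its only idempotents are $0$ and $1$.

In characteristic $p$, $a_0=0$ implies $a^p=0$. Indeed, $(a^p)_n$ is a sum over ordered partitions of $[n]$ into $p$ nonempty blocks, and the $p!$ orderings of a partition contribute equally.

Define the **symbol** of $x\in H'$ by
$$\sigma(x)=(\sigma_n(x))_{n\ge0},\qquad\sigma_n(x)=h^{-n}\delta_n(x)\bmod h\ \in H_0^{\otimes n}.$$
The division is unambiguous by Lemma 1(1).

**Lemma 3.** $H'$ is a subalgebra stable under the antipode, and $\sigma$ induces an injective algebra map $(H')_0\to\operatorname{Sh}(H_0)$.

*Proof.* For $x,y\in H'$, the $(A,B)$ term of (2) is divisible by $h^{|A|+|B|}$. So $xy\in H'$, and only disjoint pairs contribute to $\sigma_n(xy)$. Stability holds because $\delta_nS$ equals $S^{\otimes n}\delta_n$ with the slots reversed.

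If $\sigma(x)=0$, then $x=\varepsilon(x)+\delta_1(x)\in hH$, and $\delta_n(x/h)\in h^nH^{\otimes n}$ for all $n$. So $x\in hH'$. ∎

**Proposition 4.** Let $C$ be a Hopf $R[1/h]$-subalgebra of $H[1/h]$ contained in $H'[1/h]$. Then $K=H'\cap C$ is a Hopf subalgebra of $H$ and a QFA.

*Proof.* We have $K[1/h]=C$ and $K\cap hH'=hK$. So $\sigma$ embeds $K_0$ in $\operatorname{Sh}(H_0)$. Since $k$ is a field, the maps $\sigma_r\otimes\sigma_s$ are jointly injective on $K_0\otimes K_0$.

By Lemma 1(1), $K\otimes K\subset C\otimes C$. Given $x\in K$, take the least $N\ge0$ with $T=h^N\Delta x\in K\otimes K$. If $N>0$, then (1) gives
$$(\sigma_r\otimes\sigma_s)(T)=h^{N-r-s}\delta_{r+s}(x)\bmod h=0\qquad\text{for all }r,s.$$
Hence $T\in h(K\otimes K)$, contradicting minimality. So $K$ is a Hopf subalgebra.

The conditions on $K_0$ are inherited from $\operatorname{Sh}(H_0)$. Finally, $I_K\subset hH$. So if $x\in\bigcap I_K^n$, then every $h^{-j}x$ lies in $C$ and in $\bigcap h^nH\subset H'$. Thus $\bigcap I_K^n\subset\bigcap h^jK$, and the reverse inclusion is clear. ∎

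**Proof of (a1).** For $x\in J$,
$$\Delta(h^{-1}x)=h^{-1}x\otimes1+1\otimes h^{-1}x+h\cdot h^{-2}\delta_2(x),$$
and $h^{-2}\delta_2(x)\in H^\vee\otimes H^\vee$. Also $S(J)\subset J$. So $H^\vee$ is a Hopf algebra generated by elements that are primitive modulo $h$. It is flat if $H$ is, by Lemma 1(2).

Both constructions are visibly functorial. The inclusions follow from $J\cap H'\subset hH$ and $\delta_n(H)\subset J^{\otimes n}$. They give $H^\vee\subset((H^\vee)')^\vee\subset H^\vee$.

**Proof of (a2).** Apply Proposition 4 to $C=H'[1/h]$. By (a1), $H'\subset((H')^\vee)'\subset H'$.

**Proof of (a3).** If $H$ is admissible, apply Proposition 4 to $C=H[1/h]$, and use Lemma 1(2).

Now let $R$ be Dedekind and $H$ projective, and put $C=H'[1/h]$. By (1), $(\delta_n\otimes\mathrm{id})\Delta x=\delta_{n+1}(x)+\delta_n(x)\otimes1$. So $(\mathrm{id}\otimes\varphi)\Delta$ preserves $H'$ for every linear $\varphi:H\to R$. Using a dual basis, we get $\Delta H'\subset H'\otimes H$. Symmetrically, $\Delta H'\subset H\otimes H'$.

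Every nonzero element of $R$ has the form $h^ac$ with $c$ invertible modulo all powers of $h$. For such $c$ and $x\in H$, $cx\in H'$ implies $x\in H'$. So $H[1/h]/C$ is torsion-free, hence flat. It follows that
$$\Delta C\subset(C\otimes H[1/h])\cap(H[1/h]\otimes C)=C\otimes C.$$
Proposition 4 applies, and $H'$ is flat because it is torsion-free.

**Proof of (a4).** Over a Prüfer domain, torsion-free modules are flat. So flatness is automatic, and tensor powers of submodules embed in those of $H$.

Sums, products and antipodes of subcoalgebras contained in $H'$ are again subcoalgebras contained in $H'$. Hence $H^\flat$ exists and is a Hopf subalgebra. It is functorial because images of subcoalgebras are subcoalgebras.

By Proposition 4, $H'\cap H^\flat[1/h]$ is a QFA, and it equals $H^\flat$ by maximality. Finally, (a1) gives $(H^\flat)^\vee\subset H\subset(H^\vee)^\flat$, and the two identities follow as before. ∎

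## 5. Parts (b) and (c)

From now on $\operatorname{char}k=0$.

**Lemma 5.** For a QFA $F$, the map $\theta:\mathfrak c(F)\to(F^\vee)_0$, $x\mapsto h^{-1}x$, is injective.

*Proof.* We first show that
$$J^{n+1}\cap hF\subset hJ^n\qquad(n\ge1).\tag{3}$$
Suppose that $T\in J^{\otimes(n+1)}$ multiplies to an element of $hF$. Apply Lemma 2(2) to $F_0$. It shows that, modulo $hJ^{\otimes(n+1)}$, $T$ is a sum of tensors
$$\cdots\otimes(a\otimes b-b\otimes a)\otimes\cdots\qquad\text{and}\qquad\cdots\otimes(ab\otimes c-a\otimes bc)\otimes\cdots$$
with all entries in $J$. The first kind multiplies into $hJ^n$, since $[J,J]\subset hJ$. The second kind multiplies to zero. This proves (3).

Now let $x\in J$ with $h^{-1}x\in hF^\vee$. Write $h^{-2}x=\sum_{j=1}^Nh^{-j}y_j$ with $y_j\in J^j$. If $N\ge3$, multiplying by $h^N$ shows that $y_N\in hF$. By (3), the last term can then be absorbed into the preceding one. So we may take $N=2$, which gives $x\in hJ+J^2$. ∎

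**The Lie bialgebra of $F^\vee$.** For $x,y\in J$,
$$[h^{-1}x,h^{-1}y]=h^{-1}\big(h^{-1}[x,y]\big),$$
$$h^{-1}(\Delta-\Delta^{op})(h^{-1}x)=(h^{-1}\otimes h^{-1})(\Delta-\Delta^{op})(x).$$
So $\theta$ preserves brackets and cobrackets. Its image is a Lie algebra of primitives that generates $(F^\vee)_0$. By Lemma 5 and (U2),
$$(F^\vee)_0=\mathcal U(\mathfrak c(F)),\qquad\theta:\mathfrak c(F)\xrightarrow{\ \sim\ }\mathfrak p(F^\vee).\tag{4}$$
This is the first half of (c).

**The first half of (b).** Let $F$ be a QFA. Then $F\subset(F^\vee)'\subset F[1/h]$. The symbol of $f\in F$, regarded as an element of $(F^\vee)'$, is
$$\sigma_n(f)=\theta^{\otimes n}\tau_n(\bar f).$$
By Lemmas 5 and 2(1), it vanishes only if $f\in hF$. So $F_0\to((F^\vee)')_0$ is injective, and $F=(F^\vee)'$ by Lemma 1(3).

Conversely, $H^\vee$ is always admissible, because $H\subset(H^\vee)'$. So $(H^\vee)'$ is always a QFA.

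**The second halves of (b) and (c).** Suppose that $H=(H')^\vee$. Then $H$ is admissible, so $F=H'$ is a QFA and $H=F^\vee$ is a QrUEA. The map $\lambda$ is the isomorphism (4). In particular, $H$ is tame.

Conversely, let $U$ be tame and put $V=(U')^\vee$. Then $V\subset U\subset V[1/h]$. By (4), $V_0=\mathcal U(\mathfrak c(U'))$, and the Hopf map $V_0\to U_0$ restricts to $\lambda$ on primitives. By (U2) this map is injective, so $V=U$ by Lemma 1(3). By the preceding paragraph, $\lambda$ is an isomorphism of Lie bialgebras.

The equivalence of categories now follows from (a). ∎

## 6. Parts (d) and (e)

**Proof of (d).** Since $F^\bullet=U$ and $U^\bullet=F$, the pairing $F_0\times U_0\to k$ is nondegenerate, and so are its tensor powers. By induction on $j$, a tensor $T\in U^{\otimes n}$ is divisible by $h^j$ iff $\langle F^{\otimes n},T\rangle\subset h^jR$. Moreover,
$$\langle f_1\otimes\dots\otimes f_n,\delta_nu\rangle=\Big\langle\prod_i(f_i-\varepsilon(f_i)),u\Big\rangle.$$
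So $u\in U$ lies in $U'$ iff $\langle J_F^n,u\rangle\subset h^nR$ for all $n\geq1$. Since $(F^\vee)^\bullet\subset F^\bullet=U$, this says that $U'=(F^\vee)^\bullet$.

Now assume the additional hypotheses and put $M=(U')^\bullet\supset F^\vee$. For $\varphi\in M$, choose $a\geq0$ and $c\in R\setminus hR$ with $h^ac\varphi\in F$. Since $U$ is admissible,
$$\langle h^a\varphi,U\rangle\subset R[1/h]\cap c^{-1}R=R.$$
So $h^a\varphi\in F$, and thus $M\subset F[1/h]$. By Lemma 1(3), $M=F^\vee$ iff the kernel $N$ of $(F^\vee)_0\to M_0$ is zero.

This $N$ is the left kernel of the Hopf pairing $(F^\vee)_0\times(U')_0\to k$, so it is a coideal. By (4) and (U2), $N=0$ iff $N\cap\mathfrak c(F)=0$. For $f\in J_F$ and $u\in J_{U'}$, we have $\langle h^{-1}f,u\rangle=\langle f,h^{-1}u\rangle$. Since $\lambda$ is onto, $N\cap\mathfrak c(F)$ is exactly the orthogonal of $\mathfrak p(U)$. ∎

**Proof of (e).** Both conditions always hold. For a Hopf algebra $\mathbb H$ over $L$, consider the form $H=R\oplus\ker\varepsilon_{\mathbb H}$. It has $H_0=k$ and $I^n=h^nH$, so it is both a QFA and a QrUEA. ∎

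The substantive version of (E) is contained in (b): the two functors give inverse bijections between the QFA forms and the tame QrUEA forms of $\mathbb H$. The proof of the Theorem is complete.

## 7. Complements on tameness

For $n,b\ge1$, applying $\delta_b$ to any slot of $\delta_n(x)$ gives $\delta_{n+b-1}(x)$. In a QrUEA, (U1) shows that a sufficiently large $b$ gains a factor of $h$. Hence
$$\delta_n(x)\to0\quad h\text{-adically, for every }x.\tag{5}$$

**Proposition 6.** A QrUEA $U$ is tame in each of the following cases.

1. $U$ is generated by elements $x$ with $hx\in U'$.
2. $U$ is conilpotent, that is, each element is killed by $\delta_n$ for large $n$.

*Proof.* (1) These generators lie in $(U')^\vee$, so $U=(U')^\vee$.

(2) Clearly $U$ is admissible. The Hopf algebra $(U')_0$ is conilpotent, so it is a directed union of algebras $k[G]$ with $G$ unipotent. It suffices to show that each induced map $\lambda_G:(\operatorname{Lie}G)^*\to\mathfrak p(U)$ is injective.

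This map preserves cobrackets by the computation in §5. So its kernel is the annihilator of a Lie subalgebra $\mathfrak k\subset\operatorname{Lie}G$. In characteristic $0$, every Lie subalgebra for a unipotent group comes from a closed subgroup [Mi, Chapter 14]. Let $K$ be the subgroup corresponding to $\mathfrak k$.

If $f\in k[G]$ vanishes on $K$, then $\tau_n(f)$ vanishes on $\mathfrak k^{\otimes n}$. Hence $\sigma_n(f)=\lambda_G^{\otimes n}\tau_n(f)=0$ for all $n$, and $f=0$ by Lemma 3. So $K=G$, and $\lambda_G$ is injective. ∎

Case (1) covers QrUEAs of Drinfeld–Jimbo type, generated by elements $(g-1)/h$ and skew-primitive elements, for grouplikes $g\equiv1\bmod h$. Indeed, $\delta_n(g)=(g-1)^{\otimes n}$, and $\Delta E=E\otimes1+g\otimes E$ gives $\delta_n(E)=(g-1)^{\otimes(n-1)}\otimes E$.

By (5), case (2) covers every $\mathbb N$-graded QrUEA over $k[h]$ with $\deg h=1$, such as a Yangian.

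**Example 5: admissible does not imply tame.** In Example 2, put $W=R[x,w,z^{-1}]\supset F^\vee$, where $z=1+hx+h^2w$. We have $\delta_2(w)=v\otimes v$ and $S(w)=-w+z^{-1}v^2$, so $W$ is a Hopf algebra. It is a QrUEA, since $W_0=\mathbb Q[x,w]$ is generated by the primitives $x$ and $w-x^2/2$. It is admissible, since $F\subset W'$.

In $\operatorname{Sh}(W_0)$ we have $\sigma(t)=x$ and $\sigma(z)=\sum x^{\otimes n}=\exp(x)$. So $\sigma$ is injective on $F_0$, and $W'=F$ by Lemma 1(3). Hence $(W')^\vee=F^\vee\ne W$.

Completion removes these obstructions. The following statement is known [Dr; Ga1, §§3.5, 3.9]. We prove it without passing to the dual Hopf algebra.

**Proposition 7.** Let $U$ be any QrUEA, let $\mathfrak g=\mathfrak p(U)$, and let $\hat U$ be the $h$-adic completion of $U$. Define $\hat U'$ using completed tensor powers. Then every ordered basis of $\mathfrak g$ lifts to elements $x_i\in\hat U$ with $\varepsilon(x_i)=0$ and $hx_i\in\hat U'$. Moreover, $\hat U'$ consists of the convergent sums $\sum c_\alpha(hx)^\alpha$ of ordered monomials, with $c_\alpha\in\hat R$.

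In particular, $(\hat U')^\vee$ is dense in $\hat U$.

*Proof.* Let $x\in J$ lift an element of $\mathfrak g$. Suppose that $\delta_{n+1}(x)$ is divisible by $h^n$ for all $n\le N$. This holds for $N=1$. We obtain it for $N+1$ by changing $x$ by an element of $h^NJ$, which preserves the earlier conditions.

For $n\ge N+1$, put $t_n=h^{-N}\delta_n(x)\bmod h$. By (5), $t_n=0$ for large $n$. Suppose that the largest $n$ with $t_n\ne0$ satisfies $n\ge N+2$. Then:

- Applying $\delta_2$ to any slot of $t_n$ gives $t_{n+1}=0$. So $t_n\in\mathfrak g^{\otimes n}$.
- Applying $\delta_2$ to any slot of $t_{n-1}$ gives $t_n$. Since $U_0$ is cocommutative, $t_n$ is symmetric.

Let $\bar y\in U_0$ be $1/n!$ times the image of $t_n$ under multiplication, and lift it to $y\in J$. By (U1), $\delta_n(\bar y)=t_n$ and $\delta_j(\bar y)=0$ for $j>n$. So replacing $x$ by $x-h^Ny$ lowers $n$. After finitely many steps $t_{N+2}=0$, as required. Letting $N\to\infty$ produces the lifts $x_i$.

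By (2), $\hat U'$ is a closed subalgebra, so it contains the stated sums. For the converse we use the degree argument of [EK] and [KT]. By PBW, every $u\in\hat U'$ is a convergent sum $\sum d_\alpha x^\alpha$. Subtract all terms for which $h^{|\alpha|}$ divides $d_\alpha$.

A nonzero remainder would have the form $h^Nu_1$, where $\bar u_1$ is a nonzero combination of PBW monomials of degree greater than $N$. But $h^Nu_1\in\hat U'$ forces $\delta_{N+1}(\bar u_1)=0$, contradicting (U1). ∎

## References

- [Dr] V. G. Drinfeld, *Quantum groups*, Proc. ICM (Berkeley, 1986), 798–820.
- [EK] P. Etingof and D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. 2 (1996), 1–41.
- [FT] M. Finkelberg and A. Tsymbaliuk, *Shifted quantum affine algebras: integral forms in type A*, with appendices by A. Tsymbaliuk and A. Weekes, arXiv:1811.12137.
- [Ga1] F. Gavarini, *The quantum duality principle*, Ann. Inst. Fourier 52 (2002), 809–834.
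- [Ga2] F. Gavarini, *The global quantum duality principle*, J. reine angew. Math. 612 (2007), 17–33; arXiv:math/9912186. Expanded version: arXiv:math/0303019.
- [KT] C. Kassel and V. Turaev, *Biquantization of Lie bialgebras*, Pacific J. Math. 195 (2000), 297–369.
- [Mi] J. S. Milne, *Algebraic Groups*, Cambridge University Press, 2017.
- [Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, AMS, 1993.
- [We] C. Wendlandt, *The restricted quantum double of the Yangian*, arXiv:2204.00983.
- [WW] W. C. Waterhouse and B. Weisfeiler, *One-dimensional affine group schemes*, J. Algebra 66 (1980), 550–568.
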